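\documentclass[aps,pre,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pattern selection throughout the absolutely unstable regime:\\
The nonlinear eigenvalue problem for arbitrary dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear eigenvalue problem that fixes the frequency of patterns in open flows is analyzed without expansion in a small parameter. We treat the complex Ginzburg-Landau equation with through-flow in a semi-infinite system whose inlet suppresses the pattern. Its spatial dynamics has an exact Lyapunov function as long as the phase current keeps its sign. For arbitrary unequal dispersion coefficients and every nonzero through-flow in the absolutely unstable regime we prove that there are infinitely many eigenfunctions with such a current. Exactly one of them minimizes the change of wave number between inlet and bulk. We also prove that the marginally stable front exists and is generic for all coefficients, which earlier theories of the convective instability border had to assume. Under an explicit bound on the dispersion the minimizing eigenfunction is the only one with an increasing, logarithmically concave envelope, and it is linearly stable. For Taylor vortices in axial flow at radius ratio $0.75$ this bound covers the whole absolutely unstable regime up to $20\%$ above onset.
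\end{abstract}

\maketitle

\section{Introduction}

Closed pattern-forming systems usually sustain a band of stable wave numbers, and their history decides which one is realized. An imposed flow can remove this freedom. Simulations of convection rolls \cite{MLK} and of Taylor vortices \cite{BLRS} in a through-flow show a single final pattern when the basic state is absolutely unstable.

B\"uchel, L\"ucke, Roth, and Schmitz \cite{BLRS} described this selection by a nonlinear eigenvalue problem of the Ginzburg-Landau equation (GLE), with the frequency as eigenvalue. They obtained its solution numerically and found that the frequency tends to that of a linear front at the border to convective instability. They suggested that the selected eigenfunction is the one that varies least in space, and that its eigenvalue is the one closest to zero.

For real coefficients the problem has since been studied in detail \cite{CC97a,SS05}. For complex coefficients Couairon and Chomaz \cite{CC} derived scaling laws near the border by matched asymptotics, and Tobias, Proctor, and Knobloch \cite{TPK} studied frequency selection in long finite systems. The closest rigorous work is that of Goh and Scheel \cite{GS14}, in which a step in the growth rate replaces the inlet. They construct a countable family of patterns close to the border, assuming that a generic free front exists. They verify this assumption when the dispersion coefficients $c_1$ and $c_2$ are nearly equal. Goh and de Rijk \cite{GdR} proved spectral stability in the same double limit for $|c_1|<1/\sqrt2$.

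In this work we remove both restrictions from the existence theory. Theorem~1 solves the existence problem for all $c_1\ne c_2$ at any distance from the border, and gives a precise version of the rule of least variation. Theorem~2 establishes the generic front for all coefficients and makes the scaling laws at the border unconditional. Theorem~3 shows, in an explicit parameter range containing all the runs of Ref.~\cite{BLRS}, that the rule picks a linearly stable pattern which is also characterized by its shape. The rule of the eigenvalue closest to zero turns out to fail.

In Sec.~II we formulate the problem. Section~III introduces the Lyapunov function and uses it to follow a pattern from the bulk towards the inlet. The three theorems are proved in Sec.~IV and applied there to Taylor vortices. Section~V summarizes the results and their limits.

\section{The System}

\subsection{Amplitude equation}

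In the scaled variables of Ref.~\cite{BLRS} the GLE reads
\begin{equation}
\partial_tA+V_g\sqrt{1+c_1^2}\,A'=(1+ic_0)A+(1+ic_1)A''-(1+ic_2)|A|^2A .
\label{GLE}
\end{equation}
Primes denote derivatives with respect to $x$, and $V_g>0$ is the reduced group velocity. We consider $x>0$ with $A=0$ at the inlet $x=0$. The basic state is absolutely unstable when
\begin{equation}
\delta=1-V_g^2/4
\end{equation}
is positive. An {\it eigenfunction} with eigenvalue $\Omega\in\mathbb R$ is a bounded $a(x)\not\equiv0$ for which $A=a\,e^{-i\Omega t}$ is a solution. Its envelope is $R=|a|$ and its local wave number is $q=(\arg a)'$. Eigenfunctions that differ by a constant phase are identified.

For $c_1=c_2$ the problem reduces to the real one. We therefore assume $c_1\neq c_2$. Complex conjugation reverses the signs of $c_0,c_1,c_2,\Omega,q$, so in all proofs we take $c_2>c_1$.

\subsection{Reduced eigenvalue problem}

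Let
\begin{equation}
\sigma=\frac{V_g}{2\sqrt{1+c_1^2}},\qquad
\beta=\beta_r+i\beta_i=\frac{1+ic_2}{1+ic_1}=1+\beta_i(c_1+i),\qquad \beta_i>0 ,
\end{equation}
and replace $\Omega$ by the real parameter $N$ defined through
\begin{equation}
\Omega=\Omega_{abs}+(c_2-c_1)N,\qquad \Omega_{abs}=c_1(1-V_g^2/2)-c_0 .
\label{Omega}
\end{equation}
Here $\Omega_{abs}$ is the frequency at which the absolute spectrum crosses the imaginary axis \cite{GS14}. Put $f=ae^{ic_1\sigma x}$, $\psi=e^{-\sigma x}f$, $r=|\psi|$, and $\rho=R^2$. Then Eq.~(\ref{GLE}) becomes
\begin{equation}
\psi''+\lambda\psi=\beta\rho\,\psi,\qquad \lambda=K+\beta N,\qquad K=\delta-N ,
\label{psi}
\end{equation}
or, in autonomous form,
\begin{equation}
f''-2\sigma f'+(\sigma^2+\lambda-\beta|f|^2)f=0 .
\label{f}
\end{equation}
If $f$ is bounded on a half-line, so is $f'$. We may thus multiply Eq.~(\ref{psi}) by $\bar\psi$ and integrate. Since $\beta$ is not real, every eigenfunction obeys the sum rules
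\begin{equation}
K\int r^2dx=\int|\psi'|^2dx,\qquad N\int r^2dx=\int\rho\,r^2dx .
\label{sum}
\end{equation}
Hence $0<N<\delta$, and there is no eigenfunction for $V_g\ge2$. From now on $0\le N\le\delta$.

\subsection{Phase current}

We use the amplitude and phase variables of van Saarloos and Hohenberg \cite{vSH} in the form $w=\psi'/\psi=p-is$ and $\kappa=R'/R=p+\sigma$. They satisfy
\begin{equation}
w'=-w^2-\lambda+\beta\rho,\qquad \rho'=2\kappa\rho .
\label{w}
\end{equation}
The wave number is $q=q_{in}-s$, where $q_{in}=-c_1\sigma$ is the inlet value found in Ref.~\cite{BLRS}. The phase current $j=-\Im(\bar ff')=\rho s$ obeys
\begin{equation}
j'=2\sigma j+\beta_i\rho(N-\rho),\qquad\text{or}\qquad (r^2s)'=\beta_ir^2(N-\rho).
\label{j}
\end{equation}
For a solution that is bounded downstream this gives
\begin{equation}
j(x)=\beta_i\int_x^\infty e^{-2\sigma(y-x)}\rho\,(\rho-N)\,dy .
\label{jint}
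\end{equation}
Near a zero $x_1$ of $f$ one has
\begin{equation}
j\simeq\tfrac13\beta_iN|f'(x_1)|^2(x-x_1)^3 .
\label{cubic}
\end{equation}

We call an eigenfunction {\it one-sided} if $q-q_{in}$ does not change sign. By Eq.~(\ref{cubic}) this means $j\ge0$. Every eigenfunction with increasing envelope is one-sided, because $r^2s$ vanishes at $0$ and $\infty$ and its derivative changes sign only once.

\section{Propagating Patterns}

\subsection{Lyapunov function}

Define
\begin{equation}
H=|f'|^2+\Phi(\rho),\qquad \Phi(\rho)=\Lambda\rho-\tfrac12\beta_r\rho^2,\qquad \Lambda=\sigma^2+\Re\lambda .
\end{equation}
With $|f'|^2=R'^2+j^2/\rho$, Eqs.~(\ref{f}) and (\ref{j}) give the energy balance
\begin{equation}
H'=4\sigma|f'|^2+2\beta_ij(N-\rho)=4\sigma R'^2+2jj'/\rho .
\label{H}
\end{equation}
Formulas containing $1/\rho$ are used away from the isolated zeros of $f$.

The last term has no definite sign, but it can be compensated. For $j\ge0$ let
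\begin{equation}
\rho_+(j)=\tfrac12N+\sqrt{\tfrac14N^2+2\sigma j/\beta_i}\;\ge N .
\end{equation}
Then $j'=\beta_i(\rho_+-\rho)(\rho_++\rho-N)$ has the sign of $\rho_+-\rho$. Therefore
\begin{equation}
\mathcal F=H-G(j),\qquad G(j)=\int_0^j\frac{2\tau\,d\tau}{\rho_+(\tau)},
\end{equation}
satisfies, as long as $j\ge0$,
\begin{equation}
\mathcal F'=4\sigma R'^2+2jj'\Big(\frac1\rho-\frac1{\rho_+}\Big)\ge4\sigma R'^2 .
\label{Lyap}
\end{equation}
This holds for any size of $\beta_i$ and either sign of $\beta_r$.

\subsection{Downstream behavior}

A plane wave $f=\sqrt{\rho_b}\,e^{-is_bx}$ solves Eq.~(\ref{f}) if
\begin{equation}
s_b^2+\beta_r\rho_b=\Lambda,\qquad 2\sigma s_b=\beta_i(\rho_b-N).
\label{bulk}
\end{equation}
There is exactly one solution with $s_b\ge0$. It has $\rho_b>N$ and
\begin{equation}
s_b=\sqrt{\sigma^2(1+\chi^2)+\delta-N}-\sigma\chi>0,\qquad \chi=\frac{1+c_1c_2}{|c_2-c_1|} .
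\label{sb}
\end{equation}
We call it the bulk wave.

Consider a solution that is bounded and has $j\ge0$ as $x\to\infty$ or as $x\to-\infty$. On its limit set $\mathcal F$ is constant. By Eq.~(\ref{Lyap}) each orbit in that set has constant $R$, and by Eq.~(\ref{w}) constant $s$ unless $R=0$. So {\it the solution tends either to zero or to the bulk wave}.

The bulk wave is a fixed point of Eq.~(\ref{w}) with characteristic polynomial
\begin{equation}
z^3-4\sigma z^2+(4\sigma^2+4s_b^2-2\beta_r\rho_b)z+4\rho_b\beta_i(s_b+\sigma\chi).
\end{equation}
The roots have negative product and positive sum. Thus one root $-z_0$ is negative and the other two have positive real parts. The stable eigenvector has a nonzero $\rho$ component, since otherwise the linearized equations force its $p$ and $s$ components to vanish too. The local stable manifold is therefore a graph over $\rho$, and it is analytic in $\rho$ and the parameters.

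Let $f_N$ be the solution on its branch $\rho<\rho_b$. We normalize it, locally in the parameters, by giving $\rho_b-\rho$ a fixed small value and $f_N$ zero phase at $x=0$. The inlet will then lie at some negative $x$.

\subsection{Upstream behavior}

\begin{lemma}
Let a solution on either branch of the stable manifold have $j\ge0$ on $[x_1,\infty)$. Then $\rho\neq\rho_b$ there. For $f_N$, both $f$ and $f'$ are bounded there, uniformly in $x_1$ and $N$.
\end{lemma}

Indeed, $\mathcal F$ is strictly below its bulk value $\mathcal F_b$ by Eq.~(\ref{Lyap}). At a point with $\rho=\rho_b$ one would have $\mathcal F\ge\Phi(\rho_b)+j^2/\rho_b-G(j)$. The right side has $j$ derivative $2j(1/\rho_b-1/\rho_+)$. It is thus smallest at the bulk current, where it equals $\mathcal F_b$, a contradiction. For $f_N$ we get $\rho<\rho_b$. Then Eq.~(\ref{jint}) bounds $j$, and $\mathcal F<\mathcal F_b$ bounds $f'$.

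So $f_N$ can be continued upstream to the largest zero $x_0(N)$ of $j$. If $j$ has no zero we put $x_0=-\infty$. In that case $f_N\to0$ as $x\to-\infty$, since $\mathcal F$ stays away from $\mathcal F_b$, and $f_N$ is a front.

\begin{lemma}
Let $f_N$ have $j\ge0$ on $[x_1,\infty)$, with $j(x_1)=0$ and $\mathcal F(x_1)>0$. Then $j$ changes sign at $x_1$.
\end{lemma}

To see this, denote by an overbar the average over $x>x_1$ with weight $2\sigma e^{-2\sigma(x-x_1)}$. Equation (\ref{jint}) gives $\overline{\rho^2}=N\overline\rho$, so that $0<\overline\rho<N$. Put $W(j)=j^2/\rho_+(j)$. From Eq.~(\ref{H}),
\begin{align}
&(H-W)'-2\sigma(H-W-\Phi)=2\sigma R'^2+Q,\label{second}\\
&Q=2\sigma j^2/\rho+2\beta_ij(N-\rho)+2\sigma W-W_j\,[2\sigma j+\beta_i\rho(N-\rho)] ,\nonumber
\end{align}
where $W_j=dW/dj$. The relation $\beta_i\rho_+(\rho_+-N)=2\sigma j$ yields
\begin{equation}
\beta_i(2\rho_+-N)W_j=2\beta_ij+2\sigma j^2/\rho_+^2\ge0 .
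\end{equation}
Hence at fixed $j$ the function $Q$ is convex in $\rho$, and $Q=\partial_\rho Q=0$ at $\rho=\rho_+$. Thus $Q\ge0$. Averaging Eq.~(\ref{second}) now gives
\begin{equation}
0<\mathcal F(x_1)=H(x_1)\le\overline{\Phi(\rho)}=\Phi(N)\,\overline\rho/N .
\end{equation}
It follows that $H(x_1)<\Phi(N)$. Since $H\ge\Phi(\rho)$, we have $\rho(x_1)\ne N$. So either $j'(x_1)\neq0$, or $f(x_1)=0$ and Eq.~(\ref{cubic}) applies. This proves the lemma.

\section{Pattern selection}

\subsection{The eigenvalues for arbitrary dispersion}

\begin{theorem}
Let $c_0$ and $c_1\ne c_2$ be arbitrary, and let $0<V_g<2$. There are infinitely many eigenvalues with a one-sided eigenfunction, and each has only one such eigenfunction. It tends to the bulk wave, with $R<\sqrt{\rho_b}$ everywhere and with bulk wave number $q_b$ given by $|q_b-q_{in}|=s_b$. Exactly one of these eigenfunctions minimizes $|q_b-q_{in}|$.
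\end{theorem}

We call the minimizer the {\it selected} eigenfunction and denote its value of $N$ by $N_*$. The proof has three steps.

\subsubsection{Reduction to one parameter}

A one-sided eigenfunction has $\mathcal F=|f'|^2>0$ at the inlet, so it cannot tend to zero. It tends to the bulk wave, and by Lemma~1 it is a translate of $f_N$. By Lemma~2 its current is positive downstream of the inlet. One-sided eigenfunctions thus correspond one to one to the points of the first of the sets
\begin{equation}
\mathcal E=\{N:\ x_0>-\infty,\ f_N(x_0)=0\},\qquad \mathcal Z=\{N:\ x_0=-\infty\} .
\end{equation}

\subsubsection{Fronts}

Both $\mathcal Z$ and $\mathcal E\cup\mathcal Z$ are closed in $[0,\delta]$. For let $N_n\to N$ with $N_n\in\mathcal E\cup\mathcal Z$, and pass to a subsequence with $x_0(N_n)\to\bar x\ge-\infty$. By Lemma~1, $f_N$ is bounded and has $j\ge0$ on $(\bar x,\infty)$. If $\bar x$ is finite, then $f_N(\bar x)=0$ and $N\in\mathcal E$. Otherwise $f_N\to0$ upstream, so that $\mathcal F>0$ everywhere. Then $j$ has no zero by Lemma~2, and $N\in\mathcal Z$.

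Equation (\ref{jint}) shows that $0\in\mathcal Z$. If $N\in\mathcal Z$ is positive, then Eq.~(\ref{j}) together with $r^2s>0$ and $\rho\to0$ shows that $r^2$ is integrable at $-\infty$. The sum rules (\ref{sum}) then hold on the whole line and give $K>0$. Therefore
\begin{equation}
N_c=\max\mathcal Z<\delta .
\end{equation}

\subsubsection{Winding near the last front}

We show that eigenvalues accumulate at $N_c$ from above. The mechanism is the spiraling passage near a fixed point that is familiar from Shilnikov's saddle-focus.

Let $k=\sqrt\lambda=k_r+ik_i$ with $k_r>0$ and $k_i\ge0$. Write
\begin{equation}
f=f_++f_-,\qquad f'-\sigma f=ik(f_+-f_-),\qquad \zeta=f_+/f_-,\qquad m=|f_-|^2 .
\end{equation}
Then $w=ik(\zeta-1)/(\zeta+1)$. The condition $j\ge0$ confines $\zeta$ to a closed disk $D$ with $0$ in its interior. The boundary $\partial D$ corresponds to $j=0$, and its point $\zeta=-1$ to $f=0$. From $f_\pm'=(\sigma\pm ik)f_\pm\pm\beta\rho f/(2ik)$ one obtains
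\begin{equation}
\zeta'=2ik\zeta+mP_1,\qquad m'=2(\sigma+k_i)m+m^2P_2,
\end{equation}
with polynomials $P_1,P_2$ in $\zeta$ and $\bar\zeta$.

The fixed point $\zeta=m=0$ has one positive eigenvalue and two with real part $-2k_i\le0$. Its strong unstable manifold $\zeta=\zeta_u(m)$ is analytic in $m$ and $N$. Choose $m_1$ so small that, for $m\le m_1$, $\zeta\in D$, and $N$ near $N_c$, we have $|\zeta_u|<\frac12\mathrm{dist}(0,\partial D)$ and $m'\ge\sigma m$. In this region $\xi=\zeta-\zeta_u(m)$ obeys
\begin{equation}
\xi'=2ik\xi+O(m|\xi|).
\label{xi}
\end{equation}

Fix $x_1$ such that $m(x_1)<m_1$ for $N=N_c$. For $N$ slightly above $N_c$ we still have $m(x_1)<m_1$ and $j>0$ on $[x_1,\infty)$. The point $x_0(N)$ is finite and tends to $-\infty$ as $N\downarrow N_c$, so that $\rho(x_0)\to0$.

The current changes sign at $x_0$. For $N_c>0$ this follows from $\rho(x_0)<N$. For $N_c=0$ we have $\Lambda>0$, hence $\mathcal F(x_0)>0$, and Lemma~2 applies. Consequently $x_0(N)$ is continuous.

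Next, $\xi(x_1)\ne0$ for these $N$, since otherwise the orbit would stay on the unstable manifold and $N$ would lie in $\mathcal Z$. As $\xi(x_1)$ is analytic in $N$ at $N_c$, its argument stays bounded. Integration of Eq.~(\ref{xi}) with $\int m\,dx\le m_1/\sigma$ gives
\begin{equation}
\arg\xi(x_0)=2k_r(x_0-x_1)+O(1)\to-\infty\qquad(N\downarrow N_c).
\end{equation}
On $\partial D$ the arguments of $\xi$ and $\zeta$ differ by less than $\pi/2$. So $\zeta(x_0)$ runs around $\partial D$ infinitely often, and each passage through $-1$ is an eigenvalue.

The maximum $N_*$ of the compact set $\mathcal E\cup\mathcal Z$ therefore exceeds $N_c$ and belongs to $\mathcal E$. Since $s_b$ decreases strictly with $N$ by Eq.~(\ref{sb}), Theorem~1 follows.

\subsection{The border to convective instability}

\begin{theorem}
Let $c_1\neq c_2$ be arbitrary. For $V_g=2$ and $\Omega=-(c_0+c_1)$ there is a front from zero to the bulk wave, unique up to translation and phase. It is generic, that is,
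\begin{equation}
\psi_F=C_F(x-x_F)+o(1)\quad(x\to-\infty),\qquad C_F\ne0 .
\end{equation}
Let $I=|C_F|^{-2}\int\rho_F|\psi_F|^2dx>0$. As $\delta\downarrow0$ the selected eigenvalue is
\begin{equation}
\Omega_*=-(c_0+c_1)+2c_1\delta+\frac{2I}{\pi}(c_2-c_1)\,\delta^{3/2}+o(\delta^{3/2}),
\label{law}
\end{equation}
and its envelope first reaches half the bulk value at a distance $\pi\delta^{-1/2}+O(1)$ from the inlet.
\end{theorem}

Scaling laws of this form are due to Refs.~\cite{CC,GS14}. What is new is that they hold for all coefficients, with a nonvanishing $\delta^{3/2}$ term. The first part of the theorem is the hypothesis of Theorem~1 of Ref.~\cite{GS14}.

\subsubsection{The front}

For $\delta=N=0$, Eq.~(\ref{jint}) gives $j>0$ for every solution that tends to the bulk wave. By Sec.~III\,C the branch $\rho<\rho_b$ is a front, and the other branch is not.

The origin of Eq.~(\ref{f}) is here a source with double exponent $\sigma$. For small $\delta\ge0$ and $0\le N\le\delta$ the solutions $f_N$ therefore exist on the whole line, with $f_N=O(e^{\sigma x/2})$ uniformly for $x\le0$. Variation of constants from $-\infty$ in Eq.~(\ref{psi}) gives
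\begin{equation}
\psi=B\cos kx+C\,\frac{\sin kx}{k}+O(e^{\sigma x/2})\qquad(x\le0),
\label{tail}
\end{equation}
and likewise for $\psi'$. The constants $B$ and $C$ are continuous in the parameters. For the front $k=0$, and Eq.~(\ref{j}) yields
\begin{equation}
-\Im(\bar B_FC_F)=\lim_{x\to-\infty}r^2s=\beta_i\int\rho_F|\psi_F|^2dx>0 .
\end{equation}
Hence $C_F\ne0$, and $x_F=-B_F/C_F$ has $\Im x_F=-\beta_iI$.

\subsubsection{The eigenvalues}

For small $\delta$ the first two terms of Eq.~(\ref{tail}) equal $\tilde C\sin[k(x-\tilde x)]/k$, with $\tilde C\to C_F$ and $\tilde x\to x_F$. Since $\psi_F$ has no zero, any zero $x_0$ of $\psi$ tends to $-\infty$ as $\delta\to0$. The remainder at $x_0$ is then $o(1)$, so that
\begin{equation}
x_0=x_F-n\pi/k+o(1)
\end{equation}
with an integer $n\ge1$. The imaginary part reads $n\pi k_i=|k|^2[\beta_iI+o(1)]$. With $\beta_iN=2k_rk_i$ this gives first $N=O(\delta^{3/2})$ and then
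\begin{equation}
N=\frac{2I+o(1)}{n\pi}\,\delta^{3/2},
\label{Nn}
\end{equation}
where the $o(1)$ is uniform in $n$.

It remains to show that $n=1$ occurs. Put $N=\tau\delta^{3/2}$ and $x=y-\pi\delta^{-1/2}$. Locally uniformly in $(y,\tau)$,
\begin{equation}
\psi\to-C_F\big[y-x_F-\tfrac12\pi(\beta-1)\tau\big].
\end{equation}
The limit is an invertible affine map of the plane with a zero at $\tau=2I/\pi$. By Brouwer degree the zero persists for small $\delta$.

The resulting eigenfunction is one-sided. From the inlet up to a point $x_2=-O(|\ln\delta|)$ we have $\rho<N$, so $r^2s$ grows from zero. For $x_2\le x\le0$ we have $r^2s=\beta_i\int_x^\infty r^2(\rho-N)\,dy$, which exceeds a positive constant minus $O(N|\ln\delta|^3)$. For $x\ge0$, $s$ is close to $s_b$. By Eq.~(\ref{Nn}) the largest $N$ thus has $n=1$, and Eq.~(\ref{Omega}) gives Theorem~2.

\subsection{Shape and stability of the selected pattern}

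\begin{theorem}
Let $0<V_g<2$, $c_1\ne c_2$, and
\begin{equation}
\max(|c_1|,|c_2|,|c_1-c_2|)\le V_g/21 .
\label{cond}
\end{equation}
Then the selected eigenfunction has an increasing envelope with concave $\ln R$, and no other eigenfunction has this property. It is linearly stable: in the norm $(\int e^{-2\sigma x}|\cdot|^2dx)^{1/2}$ every solution of the linearized equation converges exponentially to a constant phase shift of the pattern.
\end{theorem}

This norm admits all bounded perturbations. Under condition (\ref{cond}), $\beta_r$ and $\Lambda=1-c_1^2\sigma^2+c_1\beta_iN$ lie within $0.01$ of $1$. For the estimates at a given $N$ we rescale $x$, $t$, and $\rho$ so that $\Lambda=1$, and keep the notation. Put
\begin{equation}
\alpha=\Re\lambda=1-\sigma^2>0,\quad u=\beta_r\rho,\quad u_0=\beta_rN,\quad \gamma=\beta_i/\beta_r,\quad \varepsilon=\gamma/\sigma .
\end{equation}
Then $\gamma,|c_1|,|c_2|\le\sigma/10$, and Eq.~(\ref{w}) reads
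\begin{equation}
p'=-p^2-\alpha+s^2+u,\qquad s'=-2ps+\gamma(u_0-u),\qquad u'=2\kappa u .
\label{psu}
\end{equation}
Equation (\ref{bulk}) gives $s_b\le\varepsilon/2$.

\subsubsection{Profile estimates}

Define $M=-p'/\kappa$, $T=s'/\kappa$, and $X=\alpha+[\min(p,0)]^2$. Along $f_N$ one has $M\to z_0>0$ downstream. Differentiation of Eq.~(\ref{psu}) gives
\begin{equation}
M'=M^2-2pM-2(u+sT),\qquad (r^2s')'=2r^2\kappa(Ms-\gamma u).
\label{MT}
\end{equation}
We call $N$ {\it regular} if $x_0(N)$ is finite and $p'\le0$ on $(x_0,\infty)$.

\begin{lemma}
For regular $N$ one has on $(x_0,\infty)$
\begin{equation}
s\le0.1011X,\qquad M\ge0.7X,\qquad -2s\le T\le0.1M,\qquad s\le\sigma/7 ,
\label{bounds}
\end{equation}
and in particular $s\le0.145M$. For any $N$, the first two bounds hold on every downstream half-line on which $s>0$, $p\le0$, and $p'\le0$.
\end{lemma}

In both cases $\kappa$ decreases to $0$. So $\rho$ increases, and $X$ is nondecreasing with $\alpha\le X\le1$. Let $x_m$ be the zero of $p$, if there is one. From $p'\le0$ we get $u\le X$ where $p\le0$. Upstream of $x_m$ this holds too, since $u\le u(x_m)\le\alpha$. We prove the four bounds in turn.

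(i) Equation (\ref{psu}) implies
\begin{equation}
\big[r^2(p^2+s^2+\alpha-\tfrac12u-s/\varepsilon)\big]'=-r^2[(\sigma-2\gamma s)u_0+2\gamma su].
\end{equation}
This is nonpositive while $s\le5$. Integrating from $\infty$ through the region $p\le0$ we get $s\le\varepsilon(X+s^2-u/2)\le(1+s^2)/10$. By continuity from $s_b$, $s$ stays below $0.102$. Therefore $s\le1.011\varepsilon(X-u/2)$ there.

Upstream of $x_m$, $r$ increases and $(r^2s')'\ge-\gamma r^2u'$. Since $r^2s'\ge0$ at $x_0$, it follows that $s'\ge-\gamma u$. With $u'\ge2\sigma u$ we obtain $s\le s(x_m)+\varepsilon u(x_m)/2\le1.011\varepsilon\alpha$.

(ii) We have $j'\ge0$. Where $\rho\le N$ this follows from Eq.~(\ref{j}). Where $\rho\ge N$ it follows from Eq.~(\ref{jint}), because $\rho(\rho-N)$ increases. As $j'=\rho\kappa(2s+T)$, this means $T\ge-2s$. Inserting $u=p^2+\alpha-s^2-M\kappa$ into Eq.~(\ref{MT}) gives
\begin{equation}
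M'\le M^2+2\sigma M-2X+6s^2 .
\end{equation}
If $M\le0.7X$ at some point, then $M'\le-0.04X$ there and at all later points. This contradicts $M\ge0$.

(iii) One has $[r^2\kappa(T-\gamma M)]'=2r^2\kappa s(M+\gamma T)\ge0$, and the bracket vanishes at $\infty$. Hence $T\le\gamma M$.

(iv) Wherever $s>\gamma/0.7$ we have $Ms>\gamma u$, so that $r^2s'$ increases. If $s$ exceeded this value, then, because $s(x_0)=0$, it would do so at a point with $s'>0$. From there on $r^2s'$ would increase, whereas it tends to zero. So $s\le\gamma/0.7\le\sigma/7$.

\subsubsection{Concavity}

The value $N=\delta$ is regular. Indeed, for $K=0$ one has $[r^2(s+\gamma p)]'=\gamma r^2|w|^2$, so that $p<0$ on $(x_0,\infty)$. By the last part of Lemma~3, $M$ cannot reach zero as one moves upstream.

Let $N\notin\mathcal E$ be regular. Since $\rho$ increases, Eq.~(\ref{jint}) gives $0<\rho(x_0)<N$, so $j'(x_0)>0$. Also $M$ has a positive lower bound on $[x_0,\infty]$. Hence all nearby values are regular and outside $\mathcal E$. Moreover, a limit of regular values is regular if it has finite $x_0$.

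The interval $(N_*,\delta]$ contains no point of $\mathcal E\cup\mathcal Z$. So all its points are regular, and so is $N_*$.

\subsubsection{Uniqueness}

For regular $N$ regard $p$ and $s$ as functions of $\rho$ and $N$, and put $(D_1,D_2)=r^2\partial_N(p,s)|_\rho$. Linearizing Eq.~(\ref{w}) with $\partial_N\lambda=\beta_i(c_1+i)$ gives
\begin{equation}
D_1'=MD_1+2sD_2-c_1\beta_ir^2,\qquad D_2'=-(2s+T)D_1+\beta_ir^2 .
\end{equation}
Both functions vanish at $\infty$. For any $x_1>x_0$ solve the adjoint system
\begin{equation}
g_1'=-Mg_1+(2s+T)g_2,\qquad g_2'=-2sg_1,\qquad (g_1,g_2)(x_1)=(0,1).
\end{equation}
The ratio $h=g_1/g_2$ obeys $h'=2s(1+h^2)+T-Mh$. By Lemma~3 this is nonnegative at $h=0$ and negative at $h=1$. Hence $0\le g_1\le g_2$ and $e^{-(x-x_1)}\le g_2\le1$ for $x\ge x_1$. Integrating $(g_1D_1+g_2D_2)'=\beta_ir^2(g_2-c_1g_1)$ we find
\begin{equation}
D_2(x_1)\le-0.9\beta_i\int_{x_1}^\infty r^2e^{-(x-x_1)}dx<0 .
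\label{mono}
\end{equation}
So the current at fixed $\rho$ decreases with $N$. On an interval of regular values outside $\mathcal E$, the intensity $\rho(x_0)$ therefore increases with $N$.

An eigenfunction with increasing, logarithmically concave envelope corresponds to a regular $N_1\in\mathcal E$. Put $y=x-x_0(N_1)$ and $\Delta=N-N_1>0$. Since $dj/d\rho\to0$ at the inlet, Eqs.~(\ref{cubic}) and (\ref{mono}) give
\begin{equation}
j=b_1y^3-b_2\Delta+O(y^4+|y|\Delta+\Delta^2),\qquad b_1,b_2>0 .
\end{equation}
For small $\Delta$ the largest zero of $j$ lies at a positive $y$ of order $\Delta^{1/3}$. Between it and a small fixed $y$ one has $w=y^{-1}[1+O(y+\Delta/y)]$, and so $p'=-\Re w^2+O(1)<0$. Further downstream $p'<0$ by continuity. Thus the values just above $N_1$ are regular and outside $\mathcal E$.

As $N$ increases further, $\rho(x_0)$ increases. By concavity of $\ln R$ this keeps $x_0$ bounded. The two properties therefore pass to limits as well as to neighborhoods, and they persist up to $N=\delta$. No point of $\mathcal E$ lies above $N_1$, that is, $N_1=N_*$.

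\subsubsection{Linear stability}

Write $A=a(1+\eta)e^{-i\Omega_*t}$, with the inlet back at $x=0$. The linearized equation is
\begin{equation}
\partial_t\eta=(1+ic_1)(\eta''+2w\eta')-2(1+ic_2)\rho\Re\eta .
\label{lin}
\end{equation}
For $\psi\eta$ this is a parabolic equation on $L^2(0,\infty)$ with bounded coefficients and a Dirichlet condition.

Let $\av{\cdot}=\int_0^\infty r^2(\cdot)\,dx$. Split $\eta=\eta_1+i\eta_2+i\theta(t)$ with real $\eta_1,\eta_2,\theta$ and $\av{\eta_2}=0$. Put $E_1^2=\av{\eta_1'^2+2\rho\eta_1^2}$ and $E_2^2=\av{\eta_2'^2}$. Then
\begin{align}
\tfrac12\partial_t\av{\eta_1^2+\eta_2^2}={}&-E_1^2-E_2^2+2\av{s(\eta_1\eta_2'-\eta_2\eta_1')}\nonumber\\
&+2c_1\av{s(\eta_1\eta_1'+\eta_2\eta_2')}-2c_2\av{\rho\eta_1\eta_2}.
\label{energy}
\end{align}
By density it suffices to estimate the right side for smooth $\eta$ that is constant near $0$ and $\infty$. No boundary terms then arise.

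For $\eta_1$ we expand $\av{(\eta_1'+M\eta_1/2)^2}\ge0$ and use Eq.~(\ref{MT}). This gives $\frac14\av{M^2\eta_1^2}\le\av{\eta_1'^2+(u+sT)\eta_1^2}$. Since $sT\le0.015M^2$ and $u\le2\rho$,
\begin{equation}
0.235\av{M^2\eta_1^2}\le E_1^2,\qquad \av{s^2\eta_1^2}^{1/2}\le0.3E_1 .
\label{eta1}
\end{equation}

For $\eta_2$ we first derive a Poincar\'e inequality by a standard argument for logarithmically concave weights (cf.~Ref.~\cite{BL}). From $\alpha\ge2\sigma(1-\sigma)$ one gets $p^2+\alpha\kappa\ge\alpha\sigma^2$. Hence $p^2-p'\ge0.7\alpha\sigma^2$. The function $Y=r^{-2}\int_0^xr^2\eta_2\,dy$ satisfies $\eta_2=Y'+2pY$, so that
\begin{equation}
-\av{Y\eta_2'}=\av{\eta_2^2}=\int(rY)'^2dx+\av{(p^2-p')Y^2}\ge0.7\alpha\sigma^2\av{Y^2}.
\end{equation}
The Schwarz inequality then yields
\begin{equation}
0.7\alpha\sigma^2\av{\eta_2^2}\le E_2^2 .
\label{poinc}
\end{equation}

Next we expand $\int_{x_m}^\infty r^2(\eta_2'+p\eta_2/2)^2dx\ge0$ with $(r^2p)'=r^2(p^2+s^2+u-\alpha)$, and use $u\le\alpha$ upstream of $x_m$. The result is
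\begin{equation}
\av{(X+2u)\eta_2^2}\le4E_2^2+3\alpha\av{\eta_2^2}\le(4+4.3/\sigma^2)E_2^2 .
\end{equation}
Lemma~3 gives $s^2\le0.01023\min(1,2\sigma^2/\alpha)X$. The product of this minimum with $4+4.3/\sigma^2$ is largest at $\sigma^2=1/3$, where it equals $16.9$. Using also $|c_2|\le\sigma/10$ we obtain
\begin{equation}
\av{s^2\eta_2^2}^{1/2}\le0.42E_2,\qquad |c_2\av{\rho\eta_1\eta_2}|\le0.15E_1E_2 .
\end{equation}

The right side of Eq.~(\ref{energy}) is therefore at most
\begin{equation}
-0.94E_1^2-0.91E_2^2+1.74E_1E_2\le-0.04(E_1^2+E_2^2).
\end{equation}
By Eqs.~(\ref{eta1}), (\ref{poinc}), and $M\ge0.7\alpha$, the quantity $\av{\eta_1^2+\eta_2^2}$ decays exponentially. Finally, apply $\av{\cdot}$ to Eq.~(\ref{lin}) and integrate by parts with Eq.~(\ref{j}). This bounds $|d\theta/dt|$ by a constant times $\av{\eta_1^2+\eta_2^2}^{1/2}$. So $\theta$ converges exponentially, and Theorem~3 is proved.

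\subsubsection{Long finite systems}

Under condition (\ref{cond}), consider eigenfunctions of a sequence of finite systems with arbitrary outlet conditions. Suppose that their amplitudes and frequencies are uniformly bounded, and that their envelopes are increasing and logarithmically concave on intervals $(0,l_n)$ with $l_n\to\infty$. Then their frequencies converge to $\Omega_*$.

Indeed, every subsequence has a locally convergent subsequence. If the limit were zero, $\psi/\psi'(0)$ would converge to $\sin(kx)/k$ with $k_r>0$. But the modulus of this function is not logarithmically concave on the half-line: either it has zeros, or $\Re(k^2/\sin^2kx)$ changes sign. So the limit is an eigenfunction, and by Theorem~3 it is the selected one.

\subsection{Comparison with Taylor vortices in axial flow}

For radius ratio $0.75$, Table~I of Ref.~\cite{BLRS} gives
\begin{equation}
c_0\simeq Re/138,\quad c_1\simeq Re/40.7,\quad c_2\simeq Re/287,\quad V_g\simeq0.241\,Re/\sqrt\mu .
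\end{equation}
Here $Re$ is the through-flow Reynolds number and $\mu$ the relative distance from onset. The corrections are about one percent or less for $Re<4$.

Since $0<c_2<c_1\simeq0.102\sqrt\mu\,V_g$, the Reynolds number drops out of condition (\ref{cond}). Theorem~3 thus holds for $\mu\le0.2$ and every nonzero through-flow in the absolutely unstable regime. The runs of Ref.~\cite{BLRS} have $\mu\le0.186$.

The two selection rules suggested there can now be compared. For $V_g\ge1.2$ these coefficients give $\Omega_{abs}<0$. By Eq.~(\ref{Omega}) all eigenvalues are then negative, and $|\Omega|$ increases with $N$. The stable pattern of least variation is therefore the one-sided eigenfunction whose eigenvalue is {\it farthest} from zero. What holds for all parameters is that its eigenvalue is the farthest from $\Omega_{abs}$.

\section{Conclusion}

We have analyzed the eigenvalue problem of the GLE with through-flow by means of an exact Lyapunov function of its spatial dynamics. For arbitrary unequal dispersion coefficients, eigenfunctions exist precisely in the absolutely unstable regime. There are infinitely many one-sided ones, and the smallest change of wave number between inlet and bulk singles out one of them. Towards the convective border it turns into the marginally stable front, whose existence needs no assumption. In the explicit range (\ref{cond}) it is linearly stable and is the only eigenfunction with an increasing, logarithmically concave envelope.

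These results concern the amplitude equation and not the Navier-Stokes equations. We have not constructed the outlet layer of a finite system or classified eigenfunctions that are not one-sided. Nor have we proved that the remaining eigenfunctions are unstable or that generic initial data converge to the selected one.

\end{document}
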